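\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Minimal time for exciting a single eigenstate of the atomic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how quickly a time-dependent asymmetry (tilt) between the wells can take an atomic Josephson junction from its ground state to a prescribed highly excited eigenstate. In the semiclassical limit $\Lambda=2E_J/E_C\to\infty$ the minimal time is, to leading order, the Ehrenfest time $(\ln\Lambda)/(4\omega_{\rm pl})$. This holds for any fixed fidelity between 0 and 1, and for every eigenstate whose energy in units of $E_J$ stays bounded and away from the potential minimum and the separatrix. The Schr\"odinger cat states above the separatrix are included. By comparison, resonant excitation from level to level takes at least of order $\sqrt\Lambda$ plasma periods. The lower bound holds because no tilt can destroy mean-field behaviour sooner. The upper bound is attained by stretching the wave packet at the unstable fixed point and then laying it along the target orbit with a rapidly converging sequence of pulses. Transfer between any two such eigenstates takes a time $o(\ln\Lambda)/\omega_{\rm pl}$.
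\end{abstract}

\section{Josephson Hamiltonian with a time-dependent tilt}
\label{sec:ham}

A Bose-Einstein condensate in a double-well potential is a Josephson junction whose parameters can be changed while the atoms are in motion. Its collective variables are the phase difference $x$ between the wells and half the atom number difference, $k=-\ii\,\partial_x$. When $k$ is small compared with the total atom number $N$, and $E_C\gg E_J/N^2$, they are governed by the pendulum hamiltonian \cite{smerzi,krahn}
\begin{equation}
\tfrac12E_Ck^2-E_J\cos x+\Delta\epsilon(t)\,k ,
\end{equation}
acting on $2\pi$-periodic wave functions. Here $E_C$ is the charging energy, $E_J$ the tunnelling energy and $\Delta\epsilon$ the tilt. We measure energy in units of $E_J$ and time in units of $1/\omega_{\rm pl}=\hbar/\sqrt{E_CE_J}$, and put
\begin{equation}
\Lambda=2E_J/E_C,\qquad h=\sqrt{2/\Lambda},\qquad L=\ln(1/h),\qquad p=hk .
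\end{equation}
Thus $h$ is an effective Planck constant. With $u=\Delta\epsilon/\hbar\omega_{\rm pl}$ the Schr\"odinger equation is
\begin{equation}
\ii h\,\partial_t\psi=[H+u(t)p]\,\psi,\qquad H=\tfrac12p^2-\cos x .
\label{schr}
\end{equation}
The eigenstates $\psi_E$ of $H$ are real Mathieu functions of definite parity. For $-1<E<1$ they describe Josephson oscillations. Above the separatrix $E=1$ they are Schr\"odinger cats, that is, equal superpositions of two self-trapped motions with opposite imbalances of order $\sqrt\Lambda$.

Krahn and O'Dell \cite{krahn} proposed to excite an individual $\psi_E$ by modulating the tilt. They found it much faster to climb the spectrum with one resonant $\pi$-pulse per level than to drive the transition directly. However, a state with excitation energy of order $E_J$ has of order $\sqrt\Lambda$ levels below it, so the climb lasts at least of order $\sqrt\Lambda$ plasma periods. Chirped ladder climbing \cite{shalibo} also proceeds level by level. Numerical optimal control has since produced fast protocols for superposition states of the junction \cite{lapert}, and for eigenstates of the mathematically equivalent shaken optical lattice \cite{dupont}, at particular parameter values.

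Several general results bear on the question of speed. A planar rotor is approximately controllable by the potentials $\cos x$ and $\sin x$ \cite{boscain}, even in arbitrarily short time if their amplitudes are unlimited \cite{pozzoli}. A tilt cannot increase $E_J$, and in comparable problems the persistence of Gaussian wave packets forces a positive minimal time \cite{bct}. Instability is known to spoil mean-field theory \cite{vardi} and to generate cat-like states \cite{micheli} in a logarithmic time. GHZ encoding at the optimal order of time has recently been proved using adjustable two-body couplings \cite{shou}. For chaotic systems, random matrix arguments and numerics indicate that any state can be reached in a logarithmic time, using a number of control parameters comparable to the Hilbert space dimension \cite{beringer}. None of these results gives the time needed to single out one eigenstate of \eqref{schr} with the one control $u(t)$.

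In this paper we find that time. Fix a fidelity $0<\mathcal F<1$ and a compact set $\mathcal E\subset(-1,1)\cup(1,\infty)$. Let $T_{\min}$ be the infimum of the times $T$ for which some piecewise continuous $u(t)$, of unrestricted size, takes the ground state to a state with $|\langle\psi_E|\psi(T)\rangle|^2\ge\mathcal F$. We shall prove that there is a constant $C$ such that, for all small $h$ and every eigenstate with $E\in\mathcal E$,
\begin{equation}
\tfrac12L-C\ \le\ T_{\min}\ \le\ \tfrac12L+\sqrt L\,(\ln L)^C .
\label{main}
\end{equation}
In physical units, $T_{\min}=[\frac14+o(1)](\ln\Lambda)/\omega_{\rm pl}$. We also prove that any two eigenstates with energies in $\mathcal E$ can be connected, with fidelity $\mathcal F$, in a time $\sqrt L(\ln L)^C$.

Section \ref{sec:semi} collects the semiclassical tools and Section \ref{sec:lower} proves the lower bound. In Section \ref{sec:needle} we stretch the ground state along a short curve in phase space. Sections \ref{sec:pulse} and \ref{sec:spread} are purely classical and show how to lay this curve along the target orbit with an error much smaller than the level spacing. Section \ref{sec:overlap} converts this into a quantum overlap, and Section \ref{sec:cats} assembles the protocols below and above the separatrix.

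\section{Semiclassical description of the eigenstates}
\label{sec:semi}

All estimates refer to $h\to0$ and are uniform for $E\in\mathcal E$. The constant $C$ may change from line to line. We write $O(h^{n-})$ for a quantity that is $O(h^{n-\varepsilon})$ for every $\varepsilon>0$, and $O(h^\infty)$ for one smaller than every power of $h$. An $h$-dependent function is called \emph{tame} if it and each of its derivatives are $O(h^{0-})$. A tame symbol $c(x,p)$ is also required to be $2\pi$-periodic in $x$ and to vanish for $|p|>CL$.

The standard estimates for Weyl quantization \cite{zworski} give $\|\Op(c)\|=O(h^{0-})$ and
\begin{equation}
\Op(c_1)\Op(c_2)=\Op\Big(c_1c_2+\frac h{2\ii}\{c_1,c_2\}\Big)+O(h^{2-}),
\label{product}
\end{equation}
where $\{c_1,c_2\}=\partial_pc_1\partial_xc_2-\partial_xc_1\partial_pc_2$. One factor may instead be a polynomial in $p$ with tame coefficients. For a commutator the remainder is $O(h^{3-})$.

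We shall use hamiltonians of the form
\begin{equation}
\tfrac12p^2+u(t)p-a(t)\cos x+b(t)\sin x,\qquad a^2+b^2\le1 .
\label{general}
\end{equation}
The $n$th derivatives of their classical flow $\Phi$ over a time $T$ are $O(\ee^{C_nT})$, whatever $u$ is. If $T=o(L)$, composition with $\Phi$ therefore preserves tameness. Integrating the commutator remainder in time gives Egorov's theorem (compare \cite{bouzouina}) for the propagator $U$,
\begin{equation}
U^{-1}\Op(c)\,U=\Op(c\circ\Phi)+O(h^{2-}).
\label{egorov}
\end{equation}

The level set $H=E$ is one periodic orbit below the separatrix, and two orbits exchanged by parity $(x,p)\mapsto(-x,-p)$ above it. Let $\omega$ be the orbital frequency and $\mathcal T$ the sum of the periods, so that $\omega\mathcal T=2\pi$ below and $4\pi$ above. The invariant probability measure is $\dd\mu_E=\dd t/\mathcal T$.

Consider the expectation value in $\psi_E$ of a tame symbol $c$ supported in a fixed bounded set. Because $\psi_E$ has definite parity we may take $c$ even, so it has the same mean $\bar c$ on each orbit. Let $\chi_0$ be a fixed cutoff function equal to 1 near $E$. Integrating $c-\bar c$ along the orbits, we can write
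\[
c=\bar c\,\chi_0(H)+\{H,c_1\}+(H-E)c_2
\]
with tame $c_1,c_2$. By \eqref{product} the last two terms have expectation value $O(h^{1-})$, while $\Op(\chi_0(H))\psi_E=\psi_E+O(h)$. Hence
\begin{equation}
\langle\psi_E|\Op(c)|\psi_E\rangle=\int c\,\dd\mu_E+O(h^{1-}).
\label{equi}
\end{equation}

\section{Mean-field behaviour under an arbitrary tilt}
\label{sec:lower}

Let $\psi(t)$ solve \eqref{schr} starting from the ground state. Let $x_c,p_c$ solve Josephson's equations $\dot x_c=p_c+u$, $\dot p_c=-\sin x_c$ starting from the origin. We measure the departure from mean-field theory by
\[
\Delta_p^2=\langle(p-p_c)^2\rangle,\qquad \Delta_x^2=\langle4\sin^2[(x-x_c)/2]\rangle .
\]
The tilt cancels from their equations of motion,
\begin{align*}
\frac{\dd}{\dd t}\Delta_x^2&=2\,\mathrm{Re}\,\langle(p-p_c)\sin(x-x_c)\rangle,\\
\frac{\dd}{\dd t}\Delta_p^2&=-2\,\mathrm{Re}\,\langle(p-p_c)(\sin x-\sin x_c)\rangle .
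\end{align*}
Both trigonometric factors are bounded by $2|\sin[(x-x_c)/2]|$. Each right-hand side is therefore at most $2\Delta_x\Delta_p\le\Delta_x^2+\Delta_p^2$.

Initially $\Delta_x^2+\Delta_p^2=2(E_0+1)$, where $E_0$ is the ground state energy. Since $E_0$ is also the bottom of the spectrum of $H$ on the line, and $1-\cos x\le x^2/2$, we have $E_0+1\le h/2$. Thus, for every $h$ and every tilt,
\begin{equation}
\Delta_x^2+\Delta_p^2\le h\,\ee^{2t}.
\label{variance}
\end{equation}

The target, in contrast, is spread out in phase. By \eqref{equi} there is a fixed $\delta>0$ such that $\psi_E$ has probability at most $\mathcal F/4$ on any arc of length $2\delta$. Splitting the overlap integral at $|x-x_c|=\delta$ gives
\[
|\langle\psi_E|\psi(T)\rangle|\le\frac{\sqrt{\mathcal F}}2+\frac{\sqrt h\,\ee^T}{2\sin(\delta/2)} .
\]
Fidelity $\mathcal F$ therefore requires $T\ge\frac12L+\ln[\sqrt{\mathcal F}\sin(\delta/2)]$, which is the lower bound in \eqref{main}.

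\section{Rapid modulation and stretched wave packets}
\label{sec:needle}

A rapidly oscillating tilt is known to renormalize the tunnelling \cite{eckardt}. We need the following form of this effect. Adding $\dot\xi(t)$ to the tilt is equivalent, in a frame translated by $\xi$, to replacing $-\cos x$ by $-\cos(x+\xi)$. Every point of the unit disc is the midpoint of two points of the unit circle. We can therefore let $\xi$ oscillate faster and faster, vanishing at the initial and final times, so that $\ee^{\ii\xi(t)}$ converges weakly to any piecewise continuous $a(t)+\ii b(t)$ in the disc.

At fixed $h$, expand the propagator in powers of the potential. Applied to a number state, each term is a finite sum of time-ordered integrals, and these converge. The $n$th term has norm at most $(T/h)^n/n!$. The propagator thus converges strongly to that of \eqref{general}. In addition, a short strong tilt translates $x$ by any chosen amount.

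Since $T_{\min}$ is an infimum, we may use any finite sequence of evolutions \eqref{general} and instantaneous translations. We call such a sequence a \emph{protocol}. If a protocol takes $\psi_1$ to $\psi_2$, then running it backwards, with the signs of $u$ and of the translations reversed, takes $\psi_2^*$ to $\psi_1^*$.

The intermediate states in our construction are
\begin{equation}
\Xi(x)=r^{-1/2}\gamma(x/r)\,\ee^{\ii S(x)/h},\qquad \gamma(s)=(2/\pi)^{1/4}\ee^{-s^2},\qquad r=\ee^{-B\sqrt L}.
\label{needle}
\end{equation}
Here $B$ is a large constant, $P=S'$ is real analytic and bounded in a fixed complex disc about $0$, and the negligible Gaussian tails are cut off inside that disc. We call $\Xi$ a \emph{needle} on the curve $p=P(x)$. Its length $r$ tends to zero, but more slowly than any power of $h$.

To make a needle, set $a=-1$ and $b=u=0$, so that the ground state sits at an unstable fixed point. The unstable manifold is $P=2\sin(x/2)$, with $S=4[1-\cos(x/2)]$. Writing $\psi=\beta\,\ee^{\ii(S-t)/h}$ gives
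\[
\partial_t\beta+P\,\partial_x\beta+\tfrac12P'\beta=\tfrac12\ii h\,\partial_x^2\beta .
\]
With $P$ replaced by $x$ this has the solution $\beta\propto\exp\{-x^2/[h(\ee^{2t}-\ii)]\}$. At $t=0$ it reproduces the harmonic ground state, and hence the true one, up to $o(1)$ in norm. The omitted terms $(P-x)\partial_x\beta+\frac12(P'-1)\beta$ have norm $O(h\ee^{2t})$. We stop when $h\ee^{2t}=r^2$, so that their time integral is $O(r^2)$. Thus the ground state has become a needle, up to a constant phase and $o(1)$ in norm, at the time
\begin{equation}
t=\tfrac12L-B\sqrt L .
\label{tneedle}
\end{equation}
The rest of the protocol will last only $\sqrt L(\ln L)^C$.

\section{Resonant pulses in complex time}
\label{sec:pulse}

Let $\Gamma$ be the orbit of energy $E$ through $(0,p_E)$, where $p_E=\sqrt{2(E+1)}$. Near $\Gamma$ we use angle-action variables $(\theta,I)$, with $I=0$ on $\Gamma$ and $\theta=0$ at $x=0$, $p>0$. The Fourier series of the Jacobi functions $\mathrm{cn}$ and $\mathrm{sn}^2$ \cite[\S22.11]{dlmf} give, below the separatrix,
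\begin{equation}
\cos x={\rm const}+4\omega^2\!\!\sum_{m=2,4,\dots}\!\frac{m\cos m\theta}{\sinh m\rho},\qquad
\sin x=4\omega^2\!\!\sum_{m=1,3,\dots}\!\frac{m\sin m\theta}{\cosh m\rho}.
\end{equation}
Here $\omega=\pi/2K$ and $\rho=\pi K'/2K$, where the complete elliptic integrals have parameter $(E+1)/2$. Above the separatrix
\begin{equation}
\cos x={\rm const}+2\omega^2\sum_{m\ge1}\frac{m\cos m\theta}{\sinh m\rho},
\end{equation}
with $\omega=\pi p_E/2K$, $\rho=\pi K'/K$ and parameter $2/(E+1)$. The same formulas hold on neighbouring orbits and are analytic in $I$. In both cases $\dd\omega/\dd I\ne0$.

Put $\kappa(\theta,I)=(\cos x,\sin x)$ below the separatrix and $\kappa=(\cos x,0)$ above it. The Fourier coefficients at $I=0$ satisfy
\begin{equation}
|\kappa_m|\ge C^{-1}|m|\,\ee^{-|m|\rho}.
\label{coupling}
\end{equation}
Every harmonic of the orbit can thus be driven, but the high harmonics only weakly. Dividing by $\kappa_m$ costs a width $\rho$ of analyticity in $\theta$. To iterate a correction we must recover this width in the nonlinear remainder. We do so by moving time into the complex plane, a device familiar from the splitting of separatrices \cite{delshams}.

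In this section and the next we rescale time by the constant $\omega$, so that the frequency $\nu(I)$ has $\nu(0)=1$. Let $\ell$ be the multiple of $2\pi$ nearest to $(\ln L)^2$. We write $\Ot(\eta)$ for $O(\ell^n\eta)$ with a numerical exponent $n$, and fix a number $A$ that is large compared with all such exponents. For periodic functions $\|\cdot\|_\sigma$ is the supremum on the complex strip of half-width $\sigma$. The vector fields below have bounded derivatives for $|\im\theta|\le2\rho/3$ and small $I$. In that region, errors are therefore amplified by at most $\ee^{CT}=O(h^{0-})$ during a time $T=o(L)$.

We use the pulse envelope
\[
w(t)=\int_{t-\pi}^{t+\pi}\ee^{-\cosh s}\,\dd s\bigg/\int_{-\infty}^\infty\ee^{-\cosh s}\,\dd s .
\]
It is entire, and positive on the real axis. For $|\im t|\le1$ it obeys $\sum_nw(t+2\pi n)=1$ and decays doubly exponentially, so its tails $|\mathrm{Re}\,t|\ge\ell$ are $O(h^\infty)$. A \emph{pulse} is the perturbation $w(t)V(t)\cdot\kappa$ applied for $|t|\le\ell$, where $V=(V_1,V_2)$ is real and $2\pi$-periodic, and
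\[
\|V\|_\sigma\le\eta,\qquad\tfrac12\le\sigma\le1,\qquad h^6\le\eta=\Ot(\ell^{-A}).
\]
This corresponds to $a=1-\omega wV_1$ and $b=\omega wV_2$. It is allowed by \eqref{general} if $V_1\ge|V_2|$ for real $t$, which we always arrange by adding a constant of order $\eta$ to $V_1$.

In the interaction picture $\vartheta=\theta-\nu(I)t$ the hamiltonian is
\[
w(t)\,V(t)\cdot\kappa(\vartheta+\nu(I)t,I).
\]
It is holomorphic and $\Ot(\eta)$ for
\[
|\mathrm{Re}\,t|\le\ell,\qquad|\im t|\le\sigma,\qquad|\im(\vartheta+t)|\le\rho-1/(2\ell),\qquad|I|\le\ell^{-3}.
\]
By Cauchy's estimates, its first and second derivatives are $\Ot(\eta)$ on a slightly smaller domain. For $|y|\le\sigma$, integrate Hamilton's equations from $t=-\ell+\ii y$ to $t=\ell+\ii y$, starting with $|\im\vartheta+y|\le\rho-1/\ell$ and $|I|\le\eta$. The resulting displacement $D(\vartheta,I;y)$ is $\Ot(\eta)$. To compute its action component we may freeze $\vartheta$ and put $I=0$ in the integrand, with error $\Ot(\eta^2)$. Since the translates of $w$ sum to 1, this component is $-M_V'(\vartheta)+\Ot(\eta^2)$, where
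\begin{equation}
M_V(\vartheta)=2\pi\sum_mV_{-m}\cdot\kappa_m\,\ee^{\ii m\vartheta}.
\end{equation}
The constant added to $V_1$ does not affect $M_V'$.

Because the equations are holomorphic in $t$, changing $y$ only moves the end points of the integration, where $w$ is negligible. Hence $\partial_yD=O(h^\infty)$. Let $D_m(I;y)$ be the Fourier coefficients of $D$ in $\vartheta$. For $m>0$ and $0\le y\le\sigma$, evaluating them on the line $\im\vartheta=-y-\rho+1/\ell$ gives
\begin{align*}
|D_m(I;\sigma)|&\le\Ot(\eta)\,\ee^{-m(\rho+\sigma-1/\ell)},\\
|D_m(I;\sigma)-D_m(I;0)|&\le O(h^\infty)\,\ee^{-m(\rho-1/\ell)} .
\end{align*}
For $m<0$ we use $y=-\sigma$ in the same way. The remainder in the action component obeys the first bound with $\eta^2$ in place of $\eta$.

The series $\sum_mD_m(I;\sigma\,{\rm sgn}\,m)\ee^{\ii m\vartheta}$ therefore converges for $|\im\vartheta|\le\rho+\sigma-2/\ell$ and is real for real arguments. For $|\im\vartheta|\le2\rho/3$ it equals the physical displacement $D(\vartheta,I;0)$ up to $O(h^\infty)$. Leaving the interaction picture composes the map on both sides with $\theta\mapsto\theta+\ell[\nu(I)-1]$. We conclude that, for $|\im\theta|\le\rho/2$ and $|I|\le\eta$, the flow of the pulse is within $O(h^\infty)$ of a map
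\begin{equation}
\Pi_V(\theta,I)=\big(\theta+\Ot(\eta),\ I-M_V'(\theta)+\Ot(\eta^2)\big),
\label{pulse}
\end{equation}
and that $\Pi_V$ is holomorphic and obeys \eqref{pulse} in the wider domain $|\im\theta|\le\rho+\sigma-3/\ell$, $|I|\le\eta$.

We can now run a Newton iteration in the manner of Kolmogorov \cite{kolmogorov}. Consider a real closed curve $I=J(\theta)$, where $J$ has mean zero and $\|J\|_{\rho+\sigma}\le\eta$. By \eqref{coupling}, the equation $M_V'=J$ has a real solution with $|V_m|\le C\eta\,m^{-2}\ee^{-|m|\sigma}$ for $m\ne0$. Hence $\|V\|_\sigma\le C\eta$. By \eqref{pulse}, $\Pi_V$ takes the curve to the graph of a function $J_{\rm new}$ with
\[
\|J_{\rm new}\|_{\rho+\sigma-4/\ell}=\Ot(\eta^2)\le\tfrac12\eta^{3/2}.
\]
The true flow conserves $\oint I\,\dd\theta$, so the mean of $J_{\rm new}$ is $O(h^\infty)$. We subtract it and count it among the errors.

Start from $\sigma=3/4$ and repeat with the bounds $\eta^{(3/2)^n}$, until they fall below $h^6$. This takes $O(\ln L)=o(\ell)$ pulses, so $\sigma$ stays above $1/2$. Points off the curve also remain under control: applying \eqref{pulse} with $3\ell\eta$ in place of $\eta$ shows that each pulse changes their action by at most $2\eta$ and their angle by $\Ot(\eta)$. We have obtained the following operation.

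\medskip\noindent
\emph{Straightening.} Let $J$ be real with mean zero and $\|J\|_{\rho+3/4}\le\eta$, where $h^6\le\eta\le\ell^{-A}$. There is a protocol of duration $O(\ell^2)$ whose flow is holomorphic for $|\im\theta|\le\rho/3$, $|I|\le\eta$. It moves these points by $\Ot(\eta)$, and takes those on the curve $I=J(\theta)$ into $|I|\le h^5$.

\medskip
Above the separatrix this protocol has $b=0$ and so conserves parity. Below the separatrix parity acts as $\theta\mapsto\theta+\pi$. If $J$ is $\pi$-periodic then $V_2=0$, the pulse commutes with this shift, and $J_{\rm new}$ is again $\pi$-periodic. Parity is then conserved here too.

\section{Spreading a wave packet around an orbit}
\label{sec:spread}

We first construct maps that preserve $\Gamma$ but redistribute points along it. Let $W$ be the multiple of $2\pi$ nearest to $\ell^A$, and put $\eta=\ell^{-2A}$ and $\lambda=W\eta$. Let $f$ be a fixed real trigonometric polynomial, for the moment of mean zero.

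Apply a pulse with $M_V'=-\eta f/\nu'(0)$ and $\sigma=1$. By \eqref{pulse} it gives the points of $\Gamma$ the action $\eta f/\nu'(0)+\Ot(\eta^2)$. Next wait for the time $W$, which advances their angles by $\lambda f+\Ot(W\eta^2)$ modulo $2\pi$. The resulting curve is a graph of size $O(\eta)$ on the strip of half-width $\rho+3/4$, with mean $O(h^\infty)$. Finally, straighten it. The pulses displace angles by $\Ot(\eta)$, which is $O(\lambda/\ell)$ because $A$ is large.

The true image of $\Gamma$ is now a holomorphic graph $I=J_*(\theta)=O(h^5)$. Composing the true flow with $I\mapsto I-J_*(\theta)$ gives a symplectic map $\Sigma_f$ that preserves $\Gamma$ exactly. It is holomorphic, and within $O(h^5)$ of the true flow, for $|\im\theta|\le\rho/4$ and $|I|\le\eta$. Cauchy's estimates and the unit Jacobian then give, for $|I|\le\eta/2$,
\begin{equation}
\begin{gathered}
\Sigma_f(\theta,I)=\Big(g(\theta)+O(I/\eta),\ \frac I{g'(\theta)}+O(I^2/\eta^2)\Big),\\
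g(\theta)=\theta+\lambda f(\theta)+O(\lambda/\ell).
\end{gathered}
\label{slide}
\end{equation}
Waiting for part of a period adds any constant to $g$. We can therefore allow $f$ to have nonzero mean, and arrange $g(0)=0$ when $f(0)=0$. Each $\Sigma_f$ takes a time $O(\ell^A)$.

Now consider the curve of a needle, parametrized as $(rs,P(rs))$ for $|s|\le s_1$, with $s_1$ large but fixed. Suppose that a preliminary protocol of bounded duration takes its centre to $(0,p_E)$ with a horizontal tangent. The curve is then tangent to $\Gamma$, and has the form $I=J_0(\theta)=O(\theta^2)$ in a fixed complex disc.

Let $\Sigma$ be the map \eqref{slide} with $f=\frac12\sin2\theta$ and $g(0)=0$. Choose a fixed small $d$ such that
\begin{equation}
\ee^{0.9\lambda}\le|g'|\le\ee^{1.1\lambda},\qquad|g''|\le C\lambda\qquad\text{for }|\theta|\le2d .
\label{rates}
\end{equation}
In particular $g^{-1}$ contracts the disc $|\theta|\le d$ by at least the factor $\ee^{-0.9\lambda}$. We proceed in four stages.

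\medskip\noindent
\emph{(i) Flattening the curve.} This is the mechanism of the inclination lemma of hyperbolic dynamics. Apply $\Sigma$ a number $n$ of times, with $n\lambda=\tau=B_1\sqrt L+O(\lambda)$. For complex $|\zeta|\le d$, follow the point of the curve with initial angle $\theta_0=g^{-n}(\zeta)$. By tangency its initial action is $I_0=O(\ee^{-1.8\tau})$. As long as its angle $\theta_j$ stays in the disc of radius $2d$, equations \eqref{slide} and \eqref{rates} show that $|I_j|$ does not increase and that
\[
|\theta_{j+1}-g^{j+1}(\theta_0)|\le\ee^{1.1\lambda}|\theta_j-g^j(\theta_0)|+C|I_0|/\eta .
\]
The accumulated deviation is at most $Cn\eta^{-1}\ee^{-0.7\tau}\le\ee^{-\tau/2}$. So the point does stay in the disc, and ends at $\theta_n=\zeta+O(\ee^{-\tau/2})$. Over the fixed disc $|\theta|\le d/2$ the curve is now a holomorphic graph $I=J_1(\theta)$ with $|J_1|\le\ee^{-\tau}$.

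\medskip\noindent
\emph{(ii) Placing the needle on the orbit.} The function $J_1$ is not periodic, but we need to match it only along the needle. Put $m=\lceil\sqrt L\,\rceil$. Expand $J_1$ in powers of $\sin2\theta$ and keep the terms of degree less than $m$. Cancel their mean by a multiple of $\sin^{2m}2\theta$, a function whose mean is at least $4^{-m}$. Cauchy's estimates show that the resulting real $\pi$-periodic trigonometric polynomial $J_2$ obeys
\[
\|J_2\|_{\rho+1}\le C^m\ee^{-\tau},\qquad|J_1-J_2|\le C^m\ee^{-\tau}|\theta|^m\quad\text{near }\theta=0 .
\]
Choose $B_1$ so that $C^m\ee^{-\tau}\le\ee^{-m}$, and take any $B>1.1B_1+4$ in \eqref{needle}. On the needle we then have $|\theta|\le Cr\ee^{1.1\tau}\le\ee^{-4\sqrt L}$, and therefore $|J_1-J_2|\le h^4$.

Straightening $J_2$ puts the needle on $\Gamma$ up to $O(h^{4-})$. It changes angles by $\Ot(\ee^{-m})$ throughout a fixed complex strip, so the induced map of angles has derivative $1+o(1)$. We then wait until the centre is back at $\theta=0$. The needle now lies at angles $\alpha(s)$ with $\alpha(0)=0$ and $r/C\le|\alpha'(0)|=o(1)$. Moreover $\alpha'(s)/\alpha'(0)=1+o(1)$, because the distortion caused by $g^n$ is $O(\sum_j\lambda|\theta_j|)=O(\tau\ee^{-4\sqrt L})$.

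\medskip\noindent
\emph{(iii) Stretching along the orbit.} Apply $\Sigma$ until $|\alpha'(0)|$ first exceeds a small constant $d_1\ll d/s_1$. This takes $O(\sqrt L/\lambda)$ steps. By \eqref{rates}, step $j$ changes $\ln[\alpha'(s)/\alpha'(0)]$ by $O(\lambda|\theta_j|)$, and $|\theta_j|$ grows by at least the factor $\ee^{0.9\lambda}$ per step. The total change is therefore bounded by a constant times the final angle. The needle thus stays inside the disc, and finally
\[
|\alpha'(s)|=d_1[1+O(d_1s_1)+o(1)] .
\]

\medskip\noindent
\emph{(iv) Making the density uniform.} As in \cite{pozzoli}, we reshape the density by a diffeomorphism composed of flows. Let $\Omega=2\pi$. Since $\gamma^2$ has integral less than 1 over any bounded interval, there is a smooth circle diffeomorphism $Q$ with
\[
d_1Q'(d_1s)=\Omega\,\gamma(s)^2\qquad\text{for }|s|\le2s_1 .
\]
Interpolating linearly between the identity and $Q$ exhibits $Q$ as the flow of a time-dependent vector field. It can therefore be approximated in $C^1$ by finitely many flows of trigonometric polynomials $f$, chosen independently of $h$. By \eqref{slide}, $\Sigma_f$ acts on $\Gamma$ as a consistent Euler step for $f$. Hence $O(1/\lambda)$ steps reproduce each flow up to $o(1)$ in a fixed complex neighbourhood of the circle, and so also in $C^1$.

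We may alternatively take $\Omega=\pi$ and let $Q$ commute with $\theta\mapsto\theta+\pi$. All the polynomials $f$ can then be chosen $\pi$-periodic.

\medskip
The four stages last a time $O(\sqrt L\,\ell^{2A})\le\sqrt L(\ln L)^C$. We have discarded errors of size $O(h^{4-})$ along the way, and their total after amplification is $O(h^3)$. They are also negligible in the first derivative with respect to $s$, by interpolation, because the second derivatives of both the true and the idealized curve are $O(h^{0-})$. Given $s_1$ and $\varepsilon>0$, we choose $d_1$ small enough and then approximate $Q$ well enough. The true flow $\Phi$, including the preliminary protocol, then takes $(rs,P(rs))$ to a point with
\begin{equation}
I=O(h^3),\qquad\theta=\Theta(s),\qquad\left|\frac{|\Theta'(s)|}{\Omega\gamma(s)^2}-1\right|\le\varepsilon\qquad(|s|\le s_1).
\label{laid}
\end{equation}
The four stages conserve parity above the separatrix, and also below it when $\Omega=\pi$.

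\section{Overlap with a single eigenstate}
\label{sec:overlap}

Let $U$ be the propagator of the protocol just constructed. We compare the needle with $\psi=U^{-1}\psi_E$ by the usual local WKB argument, keeping track of tameness. Define the tame symbol $F=[(H-E)\chi_0(H)]\circ\Phi$. Since $\{H,\chi_0(H)\}=0$, equations \eqref{product} and \eqref{egorov} give
\begin{equation}
\Op(F)\psi=O(h^{2-}).
\label{annih}
\end{equation}

Regard $\theta\circ\Phi$ and $I\circ\Phi$ as functions of the initial point, and let a prime denote $\dd/\dd x$ along the needle. The flow is symplectic, so $\theta'\partial_pI-I'\partial_p\theta=1$. By \eqref{laid} and interpolation, $I'=O(h^2)$. Along the needle we therefore have
\begin{equation}
F=O(h^3),\qquad|\partial_pF|=\frac{\omega r}{|\Theta'(x/r)|}\,[1+o(1)].
\label{speed}
\end{equation}
It follows that there is a box $|x|\le rs_1$, $|p-P(x)|\le\delta$, with $1/\delta=O(h^{0-})$, in which the zero set of $F$ is a single tame graph within $O(h^2)$ of $p=P(x)$. Replacing $P$ by this graph changes $\Xi$ by $O(h)$, so we make the replacement. In the box we then have
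\[
F=Gq,\qquad q=p-P(x),
\]
with $G$ and $1/G$ tame. Put $v(x)=|G(x,P(x))|$. This is the speed \eqref{speed} at which the flow of $F$ moves $x$ along the graph. The measure $\mu_E$ consequently pulls back to $\dd x/(\mathcal Tv)$.

Any tame symbol $c$ that is supported in the box and vanishes on the graph is a tame multiple of $F$. For such a symbol, \eqref{annih} implies
\begin{equation}
\Op(c)\psi=O(h^{1-}).
\label{restrict}
\end{equation}
Let $\chi$ be a tame cutoff supported in the box and equal to 1 near the part of the graph with $|x|\le\frac34rs_1$. Put $Y=|G|^{1/2}\chi$ and $Z={\rm sgn}(G)|G|^{-1/2}\chi$. Since $qY=ZF$, equation \eqref{product} gives
\[
\Op(q)\Op(Y)-\Op(Z)\Op(F)=\frac h{2\ii}\Op\big(\{q,Y\}+\{F,Z\}\big)+O(h^{2-}).
\]
On that part of the graph the symbol on the right is
\[
\{q,|G|^{1/2}\}+|G|\,\{q,|G|^{-1/2}\}=0 .
\]
Multiply by a cutoff in $x$ and use \eqref{annih} and \eqref{restrict}. This shows that $\Op(q)\Op(Y)\psi$ has norm $O(h^{2-})$ on the interval $|x|\le\frac12rs_1$. But $\Op(q)=-\ii h\,\ee^{\ii S/h}\partial_x\,\ee^{-\ii S/h}$. On this interval, therefore, $\Op(Y)\psi=c_*\ee^{\ii S/h}+O(h^{1-})$ for some constant $c_*$.

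Let $\beta(x)$ be real, tame and supported in the interval. The symbols $\beta\chi$ and $\beta v^{-1/2}Y$ agree on the graph, so \eqref{restrict} yields
\begin{equation}
\Op(\beta\chi)\psi=c_*\,\beta\,v^{-1/2}\,\ee^{\ii S/h}+O(h^{1-}).
\label{wkb}
\end{equation}
By \eqref{egorov} and \eqref{equi}, the squared norm of the left side is $\int\beta^2\dd x/(\mathcal Tv)+O(h^{1-})$. Hence $|c_*|^2=1/\mathcal T+o(1)$.

Now take the scalar product of \eqref{wkb} with $\ee^{\ii S/h}$, cut off smoothly outside the interval. The self-adjoint operator $\Op(\beta\chi)$ acts on this function as multiplication by $\beta$, up to $O(h^{1-})$. Thus
\[
|\langle\beta\,\ee^{\ii S/h}|\psi\rangle|=|c_*|\left|\int\beta\,v^{-1/2}\,\dd x\right|+O(h^{1-}).
\]
Choose $\beta$ to be $r^{-1/2}\gamma(x/r)$, cut off between $|x|=\frac14rs_1$ and $\frac12rs_1$. By \eqref{laid} and \eqref{speed}, the right side is at least
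\[
\left[\frac{(1-\varepsilon)\Omega}{\omega\mathcal T}\right]^{1/2}\int_{|s|\le s_1/4}\gamma(s)^2\,\dd s-o(1).
\]
The omitted tails of the needle have arbitrarily small norm when $s_1$ is large. For any $\varepsilon'>0$ we can therefore arrange, for all small $h$,
\begin{equation}
|\langle\psi_E|U|\Xi\rangle|\ge\sqrt{\Omega/(\omega\mathcal T)}-\varepsilon' .
\label{overlap}
\end{equation}

\section{Josephson oscillation states and Schr\"odinger cats}
\label{sec:cats}

Consider first a target below the separatrix. The needle made in Section \ref{sec:needle} is centred at the origin, and we must supply the preliminary protocol assumed in Section \ref{sec:spread}. Set $a=1$, $b=0$ and translate the centre to $x=-\pi/2$. Hold it there with a tilt $u$ equal to minus its momentum, so that the momentum grows at unit rate. After a time $p_E$, translate the centre to $x=0$ and hold it with $u=-p_E$. The linearized motion is now a rotation at unit frequency, so the tangent becomes horizontal within a time $\pi$.

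We then apply the four stages with $\Omega=2\pi=\omega\mathcal T$. By \eqref{overlap} the overlap with $\psi_E$ is as close to 1 as desired. Adding the time \eqref{tneedle} proves the upper bound in \eqref{main} for $E<1$.

A cat state occupies two orbits, so it requires two needles with the correct relative phase. Parity supplies this phase. Choose an auxiliary eigenstate $\psi_{E'}$ with $|E'|\le\frac12$ and the same parity $\pm$ as the target. One exists for small $h$, since the levels of each parity have spacing $O(h)$ there. Prepare it as above.

Let $\Xi$ be the needle on $P(x)=\sqrt{2(E'+\cos x)}$ with $S(0)=0$. Then $S$ is odd and $\Xi(-x)=\Xi(x)^*$. These two functions have opposite nonzero momenta, so
\[
\Xi_\pm(x)=[\Xi(x)\pm\Xi(-x)]/\sqrt2
\]
has norm $1+o(1)$. It is also real up to a constant phase.

The needle $\Xi$ already lies on the orbit of energy $E'$. Apply the four stages to it with $\Omega=\pi$. The propagator conserves parity, so \eqref{overlap} gives
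\begin{equation}
|\langle\psi_{E'}|U|\Xi_\pm\rangle|=\sqrt2\,|\langle\psi_{E'}|U|\Xi\rangle|\ge1-\sqrt2\,\varepsilon' .
\label{pair}
\end{equation}
Both states are real up to a phase, so the reversed protocol takes $\psi_{E'}$ close to $\Xi_\pm$.

It remains to accelerate the pair without breaking parity. Take $b=u=0$ and a constant $a\in[-1,0]$. A centre at $(0,p)$, with $p>0$, travels along a level curve of $\frac12p^2-a\cos x$ to $(\pi,\sqrt{p^2-4a})$. This level curve is horizontal at both ends, so a horizontal tangent arrives horizontal. A translation by $\pi$, which commutes with parity, returns the centre to $x=0$. A bounded number of these steps raises the momentum from $p_{E'}$ to exactly $p_E$.

Now apply the four stages at the energy $E>1$, with $\Omega=2\pi$ and $\omega\mathcal T=4\pi$, having chosen $B$ large enough for both energies. Parity is again conserved, so \eqref{pair} holds with $\psi_E$ in place of $\psi_{E'}$. The errors of the successive transfers add in norm, and each is arbitrarily small. This completes the proof of \eqref{main}.

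Finally, let the initial state be any eigenstate with energy in $\mathcal E$. Reverse the part of its preparation that follows the time \eqref{tneedle}. This produces the complex conjugate of the first needle, which is itself a needle centred at the origin. From there the protocols of this section reach any other such eigenstate, in a total time $\sqrt L(\ln L)^C$.

\section{Conclusions}

The fastest way to excite a single eigenstate of the atomic Josephson junction with a tilt takes the time $(\ln\Lambda)/(4\omega_{\rm pl})$, to leading order as $\Lambda\to\infty$. This is exponentially shorter than climbing the spectrum level by level, and the constant cannot be improved. The threshold is sharp: the best attainable fidelity tends to 0 at any fixed fraction of this time below one, and to 1 at any fixed multiple above one. It is the same for Josephson oscillation states and for Schr\"odinger cats.

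Almost all of this time is spent amplifying the zero-point fluctuations of the ground state. By \eqref{variance}, no tilt can do that faster than the unstable fixed point does. Selecting one level out of order $\sqrt\Lambda$ neighbours, or moving from one excited level to another, costs asymptotically less.

The result is asymptotic and concerns the pendulum hamiltonian at zero temperature, with no limit on the amplitude or bandwidth of the tilt. The correction $\sqrt L(\ln L)^C$ has not been optimized, and we do not claim that this particular protocol is efficient at experimental values of $\Lambda$. The estimates are also not uniform as $E\to\pm1$. The minimal time for the lowest levels, and for those immediately adjacent to the separatrix, is not determined here.

\end{document}
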